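\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{microtype}
\usepackage{mathtools}
\usepackage{cite}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\newcommand{\Reals}{\mathbb{R}}

\newtheorem{fact}{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Convex equipartitions by counting fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof that, when $n$ is a prime power, a convex body in
$\Reals^d$ can be cut into $n$ convex pieces that agree in volume and in
surface area, or more generally in one measure and $d-1$ continuous
functionals. A counterexample would produce a self-map of a ball whose
fixed points fall into classes counted by multinomial coefficients. This
is impossible, because the signs of the fixed points add up to one.
\end{abstract}
\maketitle

\section{Introduction}

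A confectioner cuts a lump of marzipan into convex pieces and dips each of
them in chocolate. She would like every piece to contain the same amount
of marzipan and to carry the same amount of coating. Nandakumar and Ramana
Rao~\cite{nr} asked whether this is always possible for a convex lump in
the plane, and B\'ar\'any, Blagojevi\'c and Sz\H{u}cs~\cite{bbs} settled
the case of three pieces. The answer is known to be positive in every
dimension when the number of pieces is a prime power. The purpose of this
paper is to give an elementary proof.

A \emph{convex body} is a compact convex set with nonempty interior. A
\emph{partition} of a body $K$ is a finite family of sets with union $K$
and pairwise disjoint interiors.

\begin{theorem}\label{main}
Let $n=p^k$, with $p$ prime and $k\geq1$. Every convex body in $\Reals^d$
has a partition into $n$ convex bodies, all of the same volume and all of
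the same surface area.
\end{theorem}

Volume and surface area play no special role here. Write $\mathcal{K}^d$
for the set of convex bodies in $\Reals^d$, equipped with the Hausdorff
metric.

\begin{theorem}\label{extra}
Let $n=p^k$, with $p$ prime and $k\geq 1$. Let $K\in\mathcal{K}^d$, let
$\mu$ be a Borel measure on $\Reals^d$ that is finite on $K$ and vanishes
on every hyperplane, and let
$G_1,\ldots,G_{d-1}\colon\mathcal{K}^d\to\Reals$ be continuous. Then $K$
has a partition into convex bodies $K_1,\ldots,K_n$ with
\[
  \mu(K_i)=\frac{\mu(K)}{n}
  \qquad\text{and}\qquad
  G_j(K_i)=G_j(K_1)
\]
for all $1\leq i\leq n$ and $1\leq j\leq d-1$.
\end{theorem}

This contains theorem~2 of Hubard and Aronov~\cite{ha}. We do not need
their assumption that $\mu$ is a limit of absolutely continuous measures.

These theorems are due to Hubard and Aronov~\cite{ha} and
Karasev~\cite{k10}, whose joint account is~\cite{kha}, and to Blagojevi\'c
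and Ziegler~\cite{bz}. The difficulty lies in a Borsuk--Ulam-type statement
for configuration spaces, theorem~\ref{top} below, which goes back to
Fuks~\cite{f}, Vassiliev~\cite{v} and Karasev~\cite{k09}. In
\cite{ha,k10,kha} it is proved by computing homology with twisted
coefficients in a cell decomposition of the one-point compactification of
configuration space. In~\cite{bz} it is proved by building a finite cell
complex model of that space and applying equivariant obstruction theory.
Related treatments use the Fadell--Husseini index~\cite{blz}, iterated
partitions~\cite{bs} or, for prime $n$, Bredon cohomology~\cite{gk}. For
$p=2$ there is a shortcut through products of spheres, due to
Gromov~\cite{gro}.

Our proof treats all primes and all dimensions at once. It needs no cell
decomposition, homology, obstruction theory or optimal transport. Its
topological input is two textbook facts: the parametric form of Sard's
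theorem, and the fact that the fixed points of a self-map of a ball,
counted with signs, add up to one.

Several ingredients are borrowed. The reduction to a configuration space
of affine functions is Karasev's~\cite{k10}; we only replace his extension
argument by a formula. Shuffles, and the binomial coefficients that count
them, appear in the boundary computations of \cite{f,v,k10,bz}, and the
lifted ball used below is an analogue of one top cell of the complex
in~\cite{bz}. Counting orbits of fixed points modulo $p$ is a classical
way to prove Borsuk--Ulam theorems, see Dold~\cite{dold}. The step that we
believe to be new is the explicit lift~\eqref{eq:lift}, whose local
symmetries make such a count possible without a group action on the fixed
points.

\section{Power Diagrams}

Fix $n\geq2$, and let $K$ and $\mu$ be as in theorem~\ref{extra}. The
\emph{configuration space} $F_n(\Reals^{d+1})$ consists of the tuples
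$\bar x=(x_1,\ldots,x_n)$ of pairwise distinct points of $\Reals^{d+1}$.
The symmetric group $\Sigma_n$ acts on $n$-tuples of any kind by moving
the entry in position $i$ to position $\sigma(i)$, so that
$(\sigma\bar x)_{\sigma(i)}=x_i$. On $F_n(\Reals^{d+1})$ this action is
free. A map $f$ between spaces of $n$-tuples is \emph{equivariant} if
$f(\sigma\bar x)=\sigma f(\bar x)$ for all $\sigma$ and $\bar x$.

We read a point $x=(a,b)\in\Reals^d\times\Reals$ as the affine function
$\ell_x(z)=\langle a,z\rangle+b$ on $\Reals^d$. The \emph{power diagram} of
a configuration $\bar x$ in $K$ has the cells
\[
  C_i(\bar x):=\{z\in K:\ell_{x_i}(z)\leq\ell_{x_j}(z)\text{ for all }j\}.
\]
They are compact convex sets, possibly empty, and
$C_{\sigma(i)}(\sigma\bar x)=C_i(\bar x)$.

Let $N(\bar x)$ be the set of points at which two of the functions
$\ell_{x_1},\ldots,\ell_{x_n}$ agree. Since the functions are distinct,
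$N(\bar x)$ is a finite union of hyperplanes, so it has empty interior and
$\mu$-measure zero. The cells cover $K$ and overlap only in $N(\bar x)$.
Hence they form a partition of $K$, and $\sum_i\mu(C_i(\bar x))=\mu(K)$.
A cell of positive measure is not contained in a hyperplane, so it is a
convex body.

\section{The Idea}

Theorem~\ref{main} is the case of theorem~\ref{extra} in which $\mu$ is
Lebesgue measure and every $G_j$ is the surface area, which is continuous
on $\mathcal{K}^d$ \cite[section~4.2]{sch}. (For $d=1$, cut the segment
into equal parts.)

To prove theorem~\ref{extra}, we record the measure and the $d-1$
functionals of each cell as a point of $\Reals^d$. This gives an
equivariant map
\[
  f\colon F_n(\Reals^{d+1})\to V:=(\Reals^d)^n,
\]
and we want a configuration at which the $n$ recorded points coincide. If
there is none, we can rescale $f$ so that it is bounded and the recorded
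points are always widely spread.

Now we go back from $V$ to configuration space. Given $n$ points in
$\Reals^d$, we use the extra coordinate to stack points that are close to
each other, in the order of their labels. This defines a lift
$L\colon V\to F_n(\Reals^{d+1})$, and $f\circ L$ maps a large ball into
itself.

The lift is not equivariant, but it compares the labels of two points only
when the points are close. A fixed point of $f\circ L$ is widely spread,
so it breaks into at least two clusters. Shuffling the clusters together
like packs of cards, keeping the order within each, produces further fixed
points of the same sign. For instance, if $u$ and $v$ are close and $w$ is
far from both, then the triples
\[
  (u,v,w),\qquad(u,w,v),\qquad(w,u,v)
\]
are either all fixed or all not fixed. When $n=p^k$ the number of shuffles
is always a multiple of $p$, so the signs cannot add up to one.

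\section{Continuity Lemmas}

Throughout this section $\bar x^s\to\bar x$ is a convergent sequence in
$F_n(\Reals^{d+1})$. We fix $i$ and abbreviate $C:=C_i(\bar x)$ and
$C^s:=C_i(\bar x^s)$.

\begin{lemma}\label{lem:measure}
The measures $\mu(C^s)$ converge to $\mu(C)$.
\end{lemma}

\begin{proof}
At a point $z\in K\setminus N(\bar x)$ the $n$ values $\ell_{x_j}(z)$ are
distinct, so for large $s$ the values $\ell_{x^s_j}(z)$ come in the same
order. Thus the indicator function of $C^s$ converges to that of $C$
almost everywhere, and dominated convergence applies.
\end{proof}

\begin{lemma}\label{lem:hausdorff}
If $C$ is a convex body, then so is $C^s$ for large $s$, and $C^s\to C$ in
the Hausdorff metric.
\end{lemma}

\begin{proof}
Put $h:=\max_{j\neq i}(\ell_{x_i}-\ell_{x_j})$, and define $h_s$ in the
same way from $\bar x^s$. These functions are convex, $h_s\to h$ uniformly
on $K$, and the cells are $C=K\cap\{h\leq0\}$ and $C^s=K\cap\{h_s\leq0\}$.
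Choose $z_0\in C\setminus N(\bar x)$, so that $h(z_0)=-2\delta$ with
$\delta>0$.

Fix $0<\epsilon<1$. The homothety $T(z):=(1-\epsilon)z+\epsilon z_0$ maps
$K$ into $K$ and moves its points by at most $\epsilon\diam K$. For large
$s$ we have $|h_s-h|\leq\epsilon\delta$ on $K$, and in particular
$h_s(z_0)\leq-\delta$. By convexity, $h\leq-\epsilon\delta$ on $T(C)$ and
$h_s\leq-\epsilon\delta$ on $T(C^s)$. Therefore $T(C)\subset C^s$ and
$T(C^s)\subset C$. So $C^s$ has interior, and its Hausdorff distance from
$C$ is at most $\epsilon\diam K$.
\end{proof}

\section{Equivariant Topology}

We give $V=(\Reals^d)^n$ its Euclidean norm, so that $\Sigma_n$ acts on it
by linear isometries. For $y\in V$ we put
$\diam y:=\max_{i,j}|y_i-y_j|$.

\begin{theorem}\label{top}
Let $n=p^k$, with $p$ prime and $k\geq1$. For every continuous equivariant
map $f=(f_1,\ldots,f_n)\colon F_n(\Reals^{d+1})\to V$ there is a
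configuration $\bar x$ with $f_1(\bar x)=\cdots=f_n(\bar x)$.
\end{theorem}

We first recall the two facts that the proof relies on. A fixed point $y$
of a smooth map $g\colon V\to V$ is \emph{nondegenerate} if
$\det(I-Dg(y))\neq0$, and its \emph{sign} is the sign of this determinant.

\begin{fact}\label{fact:degree}
Suppose that a smooth map $g\colon V\to V$ sends a closed ball $B$ into its
interior, and that its fixed points in $B$ are nondegenerate. Then they
are finite in number and their signs add up to $1$.
\end{fact}

This is Hopf's lemma for the vector field $y-g(y)$, which points outward
along $\partial B$ \cite[\S6, lemmas 3 and 4]{mil}.

\begin{fact}\label{fact:sard}
Let $Q$ be a finite-dimensional real vector space and let
$\Phi\colon V\times Q\to V$ be a smooth map whose derivative is everywhere
surjective. Then $0$ is a regular value of $\Phi(\cdot,q)$ for almost
every $q\in Q$.
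\end{fact}

This is the transversality theorem of \cite[chapter~2, \S3]{gp}, a direct
consequence of Sard's theorem.

Now we define the lift. Fix a smooth function
$\phi\colon\Reals^d\to[0,\infty)$ with $\phi(0)>0$ and $\phi(u)=0$ for
$|u|\geq\frac12$. For $y\in V$ let
\begin{equation}\label{eq:lift}
  L(y):=\bigl((y_1,t_1(y)),\ldots,(y_n,t_n(y))\bigr),
  \qquad
  t_i(y):=\sum_{j<i}\phi(y_i-y_j).
\end{equation}
If $i<j$ and $y_i=y_j$, then $t_j(y)\geq t_i(y)+\phi(0)>t_i(y)$. So the
lifted points are distinct, and $L$ is a smooth map from $V$ to
$F_n(\Reals^{d+1})$.

The \emph{clusters} of $y$ are the connected components of the graph on
$\{1,\ldots,n\}$ in which $i$ and $j$ are joined when $|y_i-y_j|<1$. A
\emph{shuffle} of $y$ is a permutation $\sigma\in\Sigma_n$ that is
increasing on each cluster of $y$. We write $y\sim y'$ if $y'=\sigma y$
for some shuffle $\sigma$ of $y$.

\begin{lemma}\label{lem:shuffle}
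Let $y\in V$ have clusters of sizes $n_1,\ldots,n_r$.
\begin{enumerate}
\item[(a)] If $\sigma$ is a shuffle of $y$, then $L(\sigma z)=\sigma L(z)$
for all $z\in V$ with $|z-y|<\frac14$.
\item[(b)] The relation $\sim$ is an equivalence relation, and the class of
$y$ has exactly $n!/(n_1!\cdots n_r!)$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have to show that $t_{\sigma(i)}(\sigma z)=t_i(z)$, that is,
\[
  \sum_{j:\,\sigma(j)<\sigma(i)}\phi(z_i-z_j)=\sum_{j:\,j<i}\phi(z_i-z_j).
\]
If $\phi(z_i-z_j)\neq0$, then $|z_i-z_j|<\frac12$, and so $|y_i-y_j|<1$.
Then $i$ and $j$ lie in the same cluster of $y$, so the conditions
$\sigma(j)<\sigma(i)$ and $j<i$ are equivalent. Hence the two sums have the
same nonzero terms.

(b) The clusters of $\sigma y$ are the images under $\sigma$ of the
clusters of $y$. So if $\sigma$ is a shuffle of $y$ and $\tau$ is a shuffle
of $\sigma y$, then $\sigma^{-1}$ is a shuffle of $\sigma y$ and
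$\tau\sigma$ is a shuffle of $y$. The identity is always a shuffle, so
$\sim$ is an equivalence relation.

A shuffle is determined by the images of the clusters, and these can be
any disjoint subsets of $\{1,\ldots,n\}$ of sizes $n_1,\ldots,n_r$. Thus
$y$ has $n!/(n_1!\cdots n_r!)$ shuffles. Different shuffles give different
tuples $\sigma y$, because $L(\sigma y)=\sigma L(y)$ by~(a) and the action
on configuration space is free.
\end{proof}

To apply fact~\ref{fact:degree} we need a routine perturbation.

\begin{lemma}\label{lem:generic}
Let $f\colon F_n(\Reals^{d+1})\to V$ be continuous and equivariant, and let
$B\subset V$ be compact. There is an equivariant polynomial map
$P\colon(\Reals^{d+1})^n\to V$ such that $|P-f|<1$ on $L(B)$ and all fixed
points of $P\circ L$ are nondegenerate.
\end{lemma}

\begin{proof}
The set $X:=\bigcup_{\sigma}\sigma L(B)$ is compact and invariant. By the
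Weierstrass approximation theorem there is a polynomial map $P_0$ with
$|P_0-f|<\frac12$ on $X$. Replacing $P_0(\bar x)$ by the average
$\frac1{n!}\sum_\sigma\sigma^{-1}P_0(\sigma\bar x)$ makes it equivariant
and preserves this estimate.

Let $Q$ be the space of polynomial maps $q\colon\Reals^{d+1}\to\Reals^d$ of
degree at most $2n-2$. For every $q\in Q$ the map
\[
  P_q(\bar x):=P_0(\bar x)+(q(x_1),\ldots,q(x_n))
\]
is equivariant. For a fixed configuration $\bar x$, the linear map
$q\mapsto(q(x_1),\ldots,q(x_n))$ is onto $V$, because the polynomial
$\prod_{j\neq i}|x-x_j|^2$ vanishes at every point of the configuration
except $x_i$. Hence fact~\ref{fact:sard} applies to
$\Phi(y,q):=y-P_q(L(y))$, and for almost every $q$ all fixed points of
$P_q\circ L$ are nondegenerate. Choose such a $q$ so small that
$|P_q-P_0|<\frac12$ on $X$, and put $P:=P_q$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{top}]
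Suppose that $\diam f(\bar x)>0$ for all $\bar x$. Subtract the mean
$\frac1n\sum_jf_j(\bar x)$ from each $f_i(\bar x)$, and multiply the result
by $(n+1)/\diam f(\bar x)$. The new map, which we still call $f$, is
continuous and equivariant and satisfies
\[
  \diam f(\bar x)=n+1,\qquad|f(\bar x)|\leq(n+1)\sqrt n.
\]
Let $B\subset V$ be the closed ball of radius $(n+1)\sqrt n+1$ about the
origin. Take $P$ from lemma~\ref{lem:generic} and put $g:=P\circ L$. Since
$|g-f\circ L|<1$ on $B$, the map $g$ sends $B$ into its interior, and
$\diam g(y)>n-1$ for all $y\in B$. By fact~\ref{fact:degree},
\begin{equation}\label{eq:count}
  \sum_{y\in B,\ g(y)=y}\sign\det(I-Dg(y))=1.
\end{equation}

Let $y\in B$ be a fixed point and let $\sigma$ be a shuffle of $y$. By
lemma~\ref{lem:shuffle}(a) and the equivariance of $P$, we have
$g(\sigma z)=\sigma g(z)$ for all $z$ near $y$. So $\sigma y\in B$ is also
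a fixed point, and
\[
  I-Dg(\sigma y)=\sigma\,(I-Dg(y))\,\sigma^{-1}.
\]
Thus the set of fixed points in $B$ is a union of classes of $\sim$, and
the sign is constant on each class.

A tuple with a single cluster has diameter at most $n-1$. A fixed point
$y\in B$ has $\diam y=\diam g(y)>n-1$, so it has $r\geq2$ clusters. By
lemma~\ref{lem:shuffle}(b), the size of its class is
\[
  \frac{n!}{n_1!\cdots n_r!}
  =\binom{n}{n_1}\cdot\frac{(n-n_1)!}{n_2!\cdots n_r!},
  \qquad 0<n_1<n.
\]
As $n=p^k$, we have $(1+t)^n\equiv1+t^n\pmod p$ as polynomials in $t$, so
$p$ divides $\binom n{n_1}$. Every class therefore contributes a multiple
of $p$ to the sum in~\eqref{eq:count}, a contradiction.
\end{proof}

\begin{proof}[Proof of theorem~\ref{extra}]
If $\mu(K)=0$, the condition on $\mu$ holds for every partition and we may
replace $\mu$ by Lebesgue measure. So assume that $\mu(K)>0$. Writing
$C_i$ for $C_i(\bar x)$, define
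\[
  f_i(\bar x):=\mu(C_i)\cdot
  \bigl(1,\arctan G_1(C_i),\ldots,\arctan G_{d-1}(C_i)\bigr)\in\Reals^d
\]
if $\mu(C_i)>0$, in which case $C_i$ is a convex body, and $f_i(\bar x):=0$
otherwise. At configurations with $\mu(C_i)>0$ the map $f_i$ is continuous
by lemmas \ref{lem:measure} and~\ref{lem:hausdorff}. At configurations with
$\mu(C_i)=0$ it is continuous by lemma~\ref{lem:measure}, since $\arctan$
is bounded. The map $f=(f_1,\ldots,f_n)$ is equivariant, so
theorem~\ref{top} gives a configuration with
$f_1(\bar x)=\cdots=f_n(\bar x)$.

Comparing first coordinates, we find that $\mu(C_i)=\mu(K)/n>0$ for all
$i$, so the cells are convex bodies. Comparing the other coordinates, we
find that $G_j(C_1)=\cdots=G_j(C_n)$ for all $j$. The cells
$K_i:=C_i(\bar x)$ form the required partition.
\end{proof}

\subsection*{Remarks and questions}

The hypothesis on $n$ was used only at the very end of the proof of
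theorem~\ref{top}. For arbitrary $n$, the argument shows that a
counterexample to that theorem expresses $1$ as an integer combination of
$\binom n1,\ldots,\binom n{n-1}$. Such a combination exists precisely when
$n$ is not a prime power. Blagojevi\'c and Ziegler~\cite{bz} proved that
theorem~\ref{top} does fail for all these $n$, so the fixed point count
detects every case in which it is true.

In the plane, Akopyan, Avvakumov and Karasev~\cite{aak} proved
theorem~\ref{main} for every number of pieces. Their recursion over the
prime factors of $n$ uses the complex of~\cite{bz}. Can it be run with the
lift~\eqref{eq:lift} instead?

Fixed points of self-maps of a ball can be approximated by following
paths. Does the count above lead to a practical algorithm for finding
approximate equipartitions?

\end{document}
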